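\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Ai}{\mathrm{Ai}}

\begin{document}

\title{Macroscopic quantum escape of one-dimensional Bose gases: Exact analysis at arbitrary interaction strength and temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tunneling escape of a trapped one-dimensional Bose gas is calculated from the many-body Hamiltonian at any repulsive interaction strength and temperature. For a barrier with a long linear inner flank, the energy distribution of the atoms supplied to the barrier is found exactly. It is a one-parameter hypergeometric function connecting the Bose-Einstein and Fermi-Dirac distributions, and it does not depend on the rest of the trap. For an opaque barrier below the crossover temperature, the escape current equals the Gross-Pitaevskii current times a product of two Euler beta functions. This factor always exceeds one. At zero temperature the current reduces to the sum of the Gross-Pitaevskii and Tonks-Girardeau currents. The coherence of the emitted atoms is also obtained in closed form. The solution is extended to Gaussian barriers within harmonic-fluid theory, giving scaling laws for symmetric and tilt traps that require neither a variational ansatz nor fit parameters.
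\end{abstract}

\maketitle

\section{Introduction}

Two of the first successes of quantum mechanics were formulas for escape rates. In 1928 Gamow explained alpha decay~\cite{gamow}, and Fowler and Nordheim explained the emission of electrons from a cold metal~\cite{fowler}. Murphy and Good later extended field emission to finite temperature~\cite{murphy}, and the thermal decay of a single particle is still being refined~\cite{affleck,salasnich}. All of these formulas multiply the probability of crossing a barrier by the rate at which particles are supplied to it. The supply is easy to find because the particles are treated as independent.

In an ultracold gas the supply is a many-body problem. Interactions have been observed to control the escape of a Bose-Einstein condensate from a trap~\cite{potnis,zhao}, one form of macroscopic quantum tunneling (MQT). Most calculations use the Gross-Pitaevskii equation (GPE), solved variationally~\cite{carr} or by complex scaling~\cite{schlagheck}. The related Josephson current has been found from the universal GPE profile at the edge of the cloud~\cite{dalfovo}. Alcala, Urban, Weidem\"uller, and Carr~\cite{alcala} combined a variational ansatz with the Jeffreys-Wentzel-Kramers-Brillouin (JWKB) approximation to survey two realizable quasi-one-dimensional traps, and fitted scaling laws to the rates. They left open whether mean-field theory describes MQT accurately, and proposed following the escape into the strongly interacting regime.

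Beyond mean field, escape has been treated for impenetrable bosons~\cite{delcampo}, for two atoms~\cite{rontani}, and numerically~\cite{lode,glick}. Juki\'c \emph{et al.}~\cite{jukic} constructed eigenstates of the Lieb-Liniger gas~\cite{lieb} in an unbounded linear potential. They found that their construction fails once a wall confines the gas, and treated that case to first order in the inverse coupling. St\'ephan~\cite{stephan} argued that the edge of a large trapped gas behaves as free fermions. To our knowledge, none of this work, and no later work, gives the escape rate in closed form at finite coupling.

In this Article we find that rate. The main result is the exact supply function, Eq.~\eqref{eq:n}, which we prove for a wide trap whose barrier has a linear inner flank. The trap need not be integrable. The golden rule for an opaque barrier then gives the escape current, Eq.~\eqref{eq:J}. For Gaussian barriers we also use semiclassical and harmonic-fluid approximations, and that extension is not claimed as a theorem.

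Our tool is the Zamolodchikov-Faddeev algebra~\cite{zf}. Creamer, Thacker, and Wilkinson~\cite{ctw} combined it with the cyclicity of the thermal trace, using a Galilean boost as a regulator, to recover the thermodynamics of the uniform gas. One-sided locality of such operators is familiar from inverse scattering~\cite{thacker} and from relativistic models~\cite{lechner}. The new step is to use this locality inside a confining trap, where it leads to a closed equation for the emission spectrum.

Section~\ref{sec:method} sets up the problem and derives the supply function. In Sec.~\ref{sec:analysis} we obtain scaling laws for three barriers and discuss experimental parameters. Section~\ref{sec:considerations} checks the solution against known limits and treats curved flanks. We conclude in Sec.~\ref{sec:conclusions}.

\section{Exact Edge Method}
\label{sec:method}

This section defines the escape current and the barriers, and states the main result. We then construct a field that obeys a linear equation at the edge of the interacting gas, and solve for its spectrum.

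\subsection{Formalism}

Bosons of mass $m$ under tight transverse confinement are described by
\begin{equation}
H=\sum_j\Big[-\frac{\hbar^2}{2m}\partial_j^2+V(x_j)\Big]+g\sum_{i<j}\delta(x_i-x_j),
\end{equation}
with $g\simeq2\hbar\omega_\perp a_s>0$, transverse frequency $\omega_\perp$, and scattering length $a_s$. The gas has chemical potential $\mu$ and temperature $T$, with $\beta=1/k_BT$. We put the origin at the inner turning point of the barrier, $V(0)=\mu$, write $F=V'(0)>0$, and measure energies $E$ from $\mu$. The relevant scales are
\begin{equation}
\ell=\Big(\frac{\hbar^2}{2mF}\Big)^{1/3},\quad
\kappa=\frac{\hbar^2F}{mg},\quad
b=\frac{k_BT}{\kappa}.
\end{equation}
In this section lengths are in units of $\ell$, energies are in units of $F\ell$, and $\hbar=1$. Then
\begin{equation}
K\equiv H-\mu N=\sum_j[-\partial_j^2+v(x_j)]+2c\sum_{i<j}\delta(x_i-x_j),
\end{equation}
where $v=V-\mu$, $c=1/\kappa$, and $b=c/\beta$.

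Suppose the flank is linear from $x=-L$ to a point $x_b$ deep in the forbidden region. To define the initial state we close the trap by continuing the ramp,
\begin{equation}
v(x)=x\qquad\text{for all }x\ge-L.
\label{eq:ramp}
\end{equation}
For $x<-L$, $v$ is any continuous function that tends to $+\infty$. The eigenstates $|k\rangle$ of $K$ have Gibbs weights $p_k\propto e^{-\beta K_k}$; at $T=0$ any mixture of ground states is allowed. We assume only that this state exists and has finite $\langle N\rangle$.

Far under the barrier an atom is almost always alone. The Bose field $\psi$ therefore has matrix elements $\langle l|\psi(x)|k\rangle\simeq r_{lk}\Ai(x-E)$, with $E=K_k-K_l$. Equation~\eqref{eq:r} below defines $r_{lk}$ exactly. The spectra for losing and gaining an atom are the measures
\begin{align}
A_<&=\sum_{k,l}p_k|r_{lk}|^2\,\delta(E-K_k+K_l),\nonumber\\
A_>&=\sum_{k,l}p_l|r_{lk}|^2\,\delta(E-K_k+K_l).
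\end{align}
They obey detailed balance, $A_>=e^{\beta E}A_<$. At $T=0$, $A_<$ is supported on $E\le0$ and $A_>$ on $E\ge0$.

The standing wave $\Ai(x-E)$ consists of an incident and a reflected wave, each of flux $1/2\pi$. Opening the barrier beyond $x_b$ thus releases a flux $|r_{lk}|^2P(E)/2\pi$, where $P(E)$ is the one-atom transmission probability of the bare barrier. Summing over transitions and restoring $\hbar$, the current and the rate per atom are
\begin{equation}
J=\frac{1}{2\pi\hbar}\int P(E)\,dA_<(E),\qquad\Gamma=\frac{J}{\langle N\rangle}.
\label{eq:golden}
\end{equation}
This is Bardeen's golden rule~\cite{bardeen}, the leading order for an opaque barrier. It neglects configurations with two atoms deep under the barrier, and takes the escape to be too slow to disturb equilibrium. All interaction effects are contained in $A_<$, for which we prove the following.

\emph{Fix $c>0$ and $T\ge0$, and take any sequence of traps obeying Eq.~\eqref{eq:ramp} with $L\to\infty$. Let $t(E)$ be bounded and continuous, with $t=O(\Ai^2(z-E))$ for some $z$ as $E\to-\infty$. Then $\int t\,dA_<\to\int t(E)\,n(E)\,dE$. For $T>0$,}
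\begin{align}
n(E)&=\min(1,e^{-\beta E})\sum_{j=0}^\infty\gamma_j\,e^{-j\beta|E|},\label{eq:n}\\
\gamma_0&=1,\qquad\gamma_j=\prod_{i=1}^j\frac{i-b}{i+b},\nonumber
\end{align}
\emph{and for $T=0$, with $\Theta$ the step function,}
\begin{equation}
n(E)=\kappa\,\delta(E)+\Theta(-E).
\label{eq:n0}
\end{equation}
The series is ${}_2F_1(1,1-b;1+b;e^{-\beta|E|})$.

\subsection{Barrier Configurations}

We consider three barriers, written with the origin at the barrier top or the trap center,
\begin{align}
V_{\rm ramp}&=V_0-F|x|,\\
V_{\rm sym}&=V_0\big[e^{-(x-x_0)^2/2\sigma_0^2}+e^{-(x+x_0)^2/2\sigma_0^2}\big],\\
V_{\rm tilt}&=V_0e^{-x^2/2\sigma_0^2}-\alpha_0x.
\end{align}
The \emph{ramp} barrier arises from a magnetic gradient cut by a radio-frequency knife, with the gas confined far to the left. Equation~\eqref{eq:n} applies to it directly, and rounding its top changes only $P(E)$. The \emph{symmetric} and \emph{tilt} traps are those of Ref.~\cite{alcala}. Their flanks are linear only near the turning point.

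\subsection{Edge Field}

A bosonic state is fixed by its wave function $\Psi$ on $\Omega_N=\{x_1>\dots>x_N\}$. We normalize $\Psi$ on $\Omega_N$ and set it to zero elsewhere. On $L^2(\mathbb R^N)$ define the exchange operators
\begin{align}
&(D_jf)(\dots,x_j,x_{j+1},\dots)\nonumber\\
&\qquad=\int d\eta(\xi)\,f(\dots,x_{j+1}-\xi,x_j+\xi,\dots),\\
&d\eta(\xi)=[\delta(\xi)-2c\,e^{-c\xi}\Theta(\xi)]\,d\xi.\nonumber
\end{align}
Acting on $e^{i\lambda\cdot x}$, $D_j$ swaps $\lambda_j$ with $\lambda_{j+1}$ and multiplies by $S(\lambda_j-\lambda_{j+1})$, where
\begin{equation}
S(\lambda)=\int d\eta(\xi)\,e^{-i\lambda\xi}=\frac{\lambda+ic}{\lambda-ic}.
\end{equation}
Since $|S|=1$ and $S(\lambda)S(-\lambda)=1$, the $D_j$ generate a unitary representation $\pi\mapsto D_\pi$ of the permutation group. On $\Omega_N$, $\sum_\pi D_\pi e^{i\lambda\cdot x}$ is the Bethe wave function.

We use one published result, the orthogonality and completeness of these wave functions for $c>0$~\cite{gaudin,heckman}. Call $f$ \emph{invariant} if $D_jf=f$ for all $j$. The result states that $f\mapsto\Psi=\sqrt{N!}\,f|_{\Omega_N}$ is unitary from the invariant functions onto $L^2(\Omega_N)$, with inverse
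\begin{equation}
f=\frac1{\sqrt{N!}}\sum_\pi D_\pi\Psi,
\label{eq:inverse}
\end{equation}
and carries $-\sum_j\partial_j^2$ to the interacting Hamiltonian without a trap. The map also carries $\sum_jx_j$ to itself, because $D_j$ preserves the sum of the coordinates.

For smooth, compactly supported $h$, the \emph{edge field} and its adjoint act on an invariant $N$-atom function as
\begin{align}
\Phi(h)f&=\sqrt N\int dz\,h^*(z)f(z,x_2,\dots,x_N),\\
\Phi^\dagger(h)f&=\frac{1+D_1+D_2D_1+\dots+D_N\cdots D_1}{\sqrt{N+1}}\,(h\otimes f).\nonumber
\end{align}
The definition gives $\Phi^\dagger(h)\Phi(h)\le\|h\|^2N$. We need three further properties.

First, with $h_\xi(z)=h(z-\xi)$,
\begin{equation}
\Phi(h)\Phi^\dagger(h)=\|h\|^2+\int d\eta(\xi)\,\Phi^\dagger(h_\xi)\Phi(h_\xi).
\label{eq:zf}
\end{equation}
The term $1$ in $\Phi^\dagger$ gives $\|h\|^2f$. In the other terms $D_2,\dots,D_N$ do not touch $x_1$, and contracting $D_1(h\otimes f)$ with $h^*(x_1)$ gives $N^{-1/2}\int d\eta(\xi)\,h_\xi\otimes\Phi(h_\xi)f$. The remaining sum $1+D_2+\dots+D_N\cdots D_2$ rebuilds $\sqrt N\,\Phi^\dagger(h_\xi)$.

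Second, $\Phi$ is local to the right: if $h$ is supported in $(z_0,\infty)$, then $\Phi(h)$ acts only on the atoms in $(z_0,\infty)$. To see this, consider functions of $M$ variables. On a plane wave, $D_\pi$ permutes the momenta and supplies one factor $S(\lambda_i-\lambda_j)$ for each inverted pair $i<j$. Hence $(D_\pi\Psi)(x)$ samples $\Psi$ only at points
\begin{equation}
y=x'-\sum_{i<j}\xi_{ij}(e_i-e_j),\qquad\xi_{ij}\ge0,
\end{equation}
where $x'$ is a permutation of $x$ and the $e_i$ are unit vectors. The last coordinate obeys $y_M\ge x'_M$, and $\Psi(y)$ vanishes unless $y_M$ is the smallest coordinate. By Eq.~\eqref{eq:inverse}, an invariant function is therefore determined on $(z_0,\infty)^M$ by its values on $\Omega_M\cap(z_0,\infty)^M$.

Now take $x_2>\dots>x_M>z_0>x_{M+1}>\dots>x_N$ and freeze the last $N-M$ coordinates. The function $\sqrt{N!}\,f$ is invariant in its first $M$ variables and equals $\Psi$ on $\Omega_M\cap(z_0,\infty)^M$. It follows that
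\begin{equation}
\Phi(h)\Psi=\int dz\,h^*(z)\sum_{\pi\in S_M}(D_\pi\Psi_M)(z,x_2,\dots,x_M),
\end{equation}
where $\Psi_M$ is $\Psi$ as a function of its first $M$ arguments, restricted to $(z_0,\infty)^M$. The frozen atoms are spectators, which proves locality. For $M=1$ the right side is $\psi(h)\Psi$. Thus $\Phi(h)$ equals the physical field on all states with at most one atom beyond $z_0$, which are the states kept in Eq.~\eqref{eq:golden}.

Third, $\Phi$ obeys a linear equation. The operator $K$ has one part that acts on $f$ as $\sum_j(-\partial_j^2+x_j)$. The remainder, $\sum_j[v(x_j)-x_j]$, involves only atoms to the left of $-L$. For $h$ supported in $(-L,\infty)$ the remainder commutes with $\Phi(h)$ by locality, so
\begin{equation}
[K,\Phi(h)]=-\Phi(-h''+zh).
\label{eq:eom}
\end{equation}
The commutators with the trap-free Hamiltonian and with the trap energy are separately bounded at fixed $N$, so Eq.~\eqref{eq:eom} may be taken between eigenstates. The kernel of $\langle l|\Phi(h)|k\rangle$ is square integrable and solves the Airy equation for $z>-L$. Therefore
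\begin{align}
\langle l|\Phi(h)|k\rangle&=r_{lk}\,\hat h(K_k-K_l),\label{eq:r}\\
\hat h(E)&=\int dz\,h^*(z)\Ai(z-E),\nonumber
\end{align}
with no approximation. The Airy transform multiplies Fourier components by a cubic phase, so $\hat h$ is a Schwartz function and $\|\hat h\|=\|h\|$.

\subsection{Solution Procedure}

We begin with a bound that holds in every state. Take $\|h\|=1$, and define $a_<(y)=\langle\Phi^\dagger(h_y)\Phi(h_y)\rangle$, $a_>(y)=\langle\Phi(h_y)\Phi^\dagger(h_y)\rangle$, and $d=a_>-a_<$. For all real $y$, Eq.~\eqref{eq:zf} reads
\begin{equation}
d(y)=1-2c\int_0^\infty d\xi\,e^{-c\xi}a_<(y+\xi).
\end{equation}
Differentiating gives
\begin{equation}
d'=c\,(a_>+a_<-1).
\label{eq:balance}
\end{equation}
We have $d\le1$, and $d$ is bounded below because $a_<\le\langle N\rangle$. Since $a_>+a_<\ge-d$, Eq.~\eqref{eq:balance} shows that $e^{cy}(d+1)$ is nondecreasing. It vanishes as $y\to-\infty$, so $d\ge-1$. Integrating Eq.~\eqref{eq:balance} then yields
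\begin{equation}
\int_y^{y+1}dy'\,[a_>(y')+a_<(y')]\le1+\frac2c,
\label{eq:pauli}
\end{equation}
independently of the trap and the number of atoms.

Next we bound the spectra. When $h_y$ is supported in $(-L,\infty)$, Eq.~\eqref{eq:r} gives
\begin{equation}
a_\lessgtr(y)=\int u(E-y)\,dA_\lessgtr(E),\qquad u=|\hat h|^2.
\label{eq:spectral}
\end{equation}
Choose a fixed $h\ge0$ supported in $(0,1)$, and write $A=A_>+A_<$. The function $\Ai$ is positive and decreasing on $[-1,\infty)$. Thus $\hat h(E-y')\ge\Ai(y+2-E)\int h$ for $y'\in[y,y+1]$ and $E\le y+1$. Equation~\eqref{eq:pauli} becomes
\begin{equation}
\int_{E\le y+1}\Ai^2(y+2-E)\,dA(E)\le C,\qquad y\ge-L,
\label{eq:tight}
\end{equation}
where $C$ depends only on $c$. Every unit interval above $-L$ therefore has weight at most $C/\Ai^2(2)$. Setting $y=-L$, and using $\Ai'/\Ai\le-1$ on $[2,\infty)$, we also find for $z+L>2$
\begin{equation}
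\int_{E<-L}\Ai^2(z-E)\,dA(E)\le Ce^{-2(z+L-2)}.
\end{equation}

We can now let $L\to\infty$. Every sequence of traps has a subsequence along which $A_\lessgtr$ converge on bounded sets to measures $n_\lessgtr$, whose weight per unit interval is uniformly bounded. By the two bounds above, integrals converge for all continuous test functions that are $O(\Ai^2(z-E))$ at $-\infty$ and $O(E^{-2})$ at $+\infty$. This class contains $u$ and $u'$ for every $h$. For $A_<$, detailed balance allows any bounded behavior at $+\infty$. The limits inherit detailed balance, or the support conditions at $T=0$.

Write $\Delta=n_>-n_<$. By Eqs.~\eqref{eq:balance} and~\eqref{eq:spectral} and $\int u=1$, the tempered distribution $R=n_>+n_<-1-\Delta'/c$ annihilates $u(E-y)$ for every $y$ and $h$. The Fourier transform of $u$ at time $t$ is $\langle h|e^{-it(-\partial_z^2+z)}|h\rangle$. For each $t$ this is nonzero for some $h$, since the quadratic form of a unitary operator cannot vanish on a dense complex subspace. The Fourier transform of $R$ therefore vanishes near every $t$, and $R=0$:
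\begin{equation}
\kappa\,\frac{d}{dE}(n_>-n_<)=n_>+n_<-1.
\label{eq:master}
\end{equation}
Equation~\eqref{eq:master} interpolates between the Bose commutator, $n_>-n_<=1$, and the Fermi anticommutator, $n_>+n_<=1$.

It remains to solve this equation. Both $\Delta$ and $\Delta'$ have uniformly bounded weight per unit interval, so $\Delta$ is a bounded function of locally bounded variation. Hence $n_>$ and $n_<$ can have a point mass only at $E=0$. The two masses are equal, and by Eq.~\eqref{eq:master} each is $\kappa/2$ times the jump of $\Delta$. For $E\ne0$, detailed balance gives
\begin{equation}
\kappa\Delta'=\Delta\coth(\beta E/2)-1.
\label{eq:ode}
\end{equation}

At $T=0$ the hyperbolic cotangent becomes $\operatorname{sgn}E$. The homogeneous solution $e^{|E|/\kappa}$ is unbounded on each half line, which forces $\Delta=\operatorname{sgn}E$. The jump is $2$, the point mass is $\kappa$, and Eq.~\eqref{eq:n0} follows.

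At $T>0$ the homogeneous solution $|\sinh(\beta E/2)|^{2b}$ is again unbounded on each half line. The only bounded solution is
\begin{equation}
\Delta(E)=\frac{\operatorname{sgn}E}{\kappa}\int_{|E|}^\infty dE'\Big[\frac{\sinh(\beta|E|/2)}{\sinh(\beta E'/2)}\Big]^{2b}.
\end{equation}
It tends to zero as $E\to0$ by dominated convergence, so there is no point mass. For $E>0$ put $q=e^{-\beta E}$ and $\Delta=(1-q)\sum_j\gamma_jq^j$. Equation~\eqref{eq:ode} gives $\gamma_0=1$ and $(j+b)\gamma_j=(j-b)\gamma_{j-1}$. This series is bounded as $E\to\infty$ and is therefore the solution. Since $\Delta$ is odd and $n_<=\Delta/(e^{\beta E}-1)$, we obtain Eq.~\eqref{eq:n}. All subsequences have the same limit, so the whole sequence converges. This completes the proof.

\section{Barrier Analysis}
\label{sec:analysis}

We now restore physical units and insert the supply function into Eq.~\eqref{eq:golden}. We treat the ramp first, then the two Gaussian traps, and finally estimate the size of the effects.

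\subsection{Scaling Laws for Ramp Barrier}

For an opaque barrier, $P(E)\simeq P_0e^{\tau E/\hbar}$ near the chemical potential. For $V_{\rm ramp}$, the JWKB values are
\begin{equation}
\ln P_0=-\frac83\Big(\frac{V_0-\mu}{F\ell}\Big)^{3/2},\qquad\tau=\frac{4mv_b}{F},
\end{equation}
with $v_b=\sqrt{2(V_0-\mu)/m}$. Define $s=k_BT\tau/\hbar$, which equals one at the crossover temperature. For fixed $s<1$ the relevant energies are $O(\hbar/\tau)$, and the neglected curvature of $\ln P$ is a relative correction of order $1/|\ln P_0|$.

Since $\gamma_j=O(j^{-2b})$, Eq.~\eqref{eq:n} can be integrated term by term,
\begin{align}
\int dE\,e^{\tau E/\hbar}n(E)&=k_BT\sum_{j=0}^\infty\frac{(2j+1)\,\gamma_j}{(j+s)(j+1-s)}\nonumber\\
&=k_BT\,b\,B(b,s)B(b,1-s).
\end{align}
Here $B$ is the Euler beta function. The second line is the Rogers-Dougall ${}_5F_4$ sum~\cite{dlmf}, with leading parameter $1$ and free parameters $s$, $1-s$, and $1-b$. It holds for $b>0$ and $0<\operatorname{Re}s<1$. The escape current is thus
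\begin{equation}
J=\frac{\hbar FP_0}{2\pi mg}\,\mathcal M,\qquad
\mathcal M=b^2B(b,s)B(b,1-s).
\label{eq:J}
\end{equation}
The factor in front of $\mathcal M$ is the mean-field current, as shown in Sec.~\ref{sec:limits}. For $0<s<1$,
\begin{equation}
bB(b,s)=b\int_0^1dt\,t^{b-1}(1-t)^{s-1}>1,
\end{equation}
and the same holds with $s\to1-s$. Hence $\mathcal M>1$: at given $\mu$, the GPE always underestimates the escape.

At $T=0$, Eq.~\eqref{eq:n0} or the limit of Eq.~\eqref{eq:J} gives
\begin{equation}
J=\frac{P_0}{2\pi\hbar}\Big(\kappa+\frac\hbar\tau\Big),\qquad
\mathcal M=1+\frac{g}{4\hbar v_b}.
\label{eq:J0}
\end{equation}
The first term of $J$ is the Gross-Pitaevskii current and the second is the Tonks-Girardeau current. They add with no cross term at any coupling. This answers the question of Ref.~\cite{alcala} for the ramp: many-body effects dominate when $g>4\hbar v_b$. For a thick barrier this threshold lies well above $c=mg\ell/\hbar^2\sim1$, where the edge of the cloud becomes strongly correlated. The mean-field current therefore remains accurate after the mean-field wave function has ceased to be.

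The energy distribution of the escaping atoms is $P(E)n(E)$. For $b<1/2$ it has an integrable peak proportional to $|E|^{2b-1}$, which is the thermally broadened condensate line. The peak is finite for $b>1/2$, and at $b=1$ the supply is simply $n=\min(1,e^{-\beta E})$. A Fourier transform gives the first-order coherence of the beam,
\begin{equation}
g^{(1)}(t)=\frac{\mathcal M(b,s+ik_BTt/\hbar)}{\mathcal M(b,s)}.
\end{equation}
By Stirling's formula $|g^{(1)}|$ decays as $t^{-2b}$. At $T=0$ it instead saturates at the coherent fraction $\kappa/(\kappa+\hbar/\tau)$.

\subsection{Scaling Laws for Symmetric and Tilt Barriers}

For a Gaussian barrier we take $F$ to be the slope at the inner turning point. As in the JWKB connection formulas, this requires $\ell|V''|\ll F$. The curvature of the flank contributes a further factor $\mathcal C$, derived in Sec.~\ref{sec:curved}. A trap with $N_e$ exits then has
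\begin{equation}
\Gamma\simeq N_e\,\frac{\hbar FP_0}{2\pi mgN}\,\mathcal M\,\mathcal C,
\label{eq:Gamma}
\end{equation}
where $P_0$ and $\tau$ refer to the bare Gaussian barrier. Let $\omega_b=\sqrt{V_0/m}/\sigma_0$ and $\zeta=\sqrt{2\ln(V_0/\mu)}$. At weak coupling, with $\zeta$ and $s<1$ fixed, we have $\mathcal{MC}=1+O(\hbar\omega_b/\kappa)$. The atom number is then given by the Thomas-Fermi integral $gN=\int(\mu-V)\,dx$ over the well.

For the symmetric trap with $x_0\gg\sigma_0$, we have $N_e=2$, $F=\mu\zeta/\sigma_0$, and $gN=2\mu(x_0-w_0)$, where
\begin{equation}
w_0=\sigma_0\big[\zeta+\sqrt{\pi/2}\,e^{\zeta^2/2}\operatorname{erfc}(\zeta/\sqrt2)\big].
\end{equation}
This gives
\begin{align}
\Gamma_{\rm sym}&\simeq\frac{\hbar\zeta P_0}{2\pi m\sigma_0(x_0-w_0)}\,\mathcal{MC},\\
\ln P_0&=-\frac{2\sigma_0\sqrt{2mV_0}}{\hbar}\int_{-\zeta}^{\zeta}dy\,\sqrt{e^{-y^2/2}-e^{-\zeta^2/2}}.\nonumber
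\end{align}
At fixed $\mu/V_0$, the leading rate falls as $1/(x_0-w_0)$ and exponentially in $\sigma_0\sqrt{V_0}$.

For the tilt trap with $\alpha_0\sigma_0\ll\mu$, we have $N_e=1$, $F\simeq\mu\zeta/\sigma_0$, and $gN\simeq\mu^2/2\alpha_0$, so
\begin{equation}
\Gamma_{\rm tilt}\simeq\frac{\hbar\zeta\alpha_0P_0}{\pi m\sigma_0\mu}\,\mathcal{MC}.
\end{equation}
Reference~\cite{alcala} fitted the maximal rate, reached where its ansatz stops being bound, whereas our laws hold for opaque barriers. The two quantities differ, but the inverse-polynomial trend in $x_0$ and the linear trend in $\alpha_0$ found there agree in form with these results.

\subsection{Experimental Implementation}

In laboratory terms, $\kappa=\hbar F/(2m\omega_\perp a_s)$. The following estimates are for $^{87}$Rb with $a_s=5.2$~nm.

A symmetric trap of Ref.~\cite{alcala} has $V_0=27.9$~nK, $\sigma_0=1.41~\mu$m, and $\omega_\perp=2\pi\times500$~Hz. At $\zeta=1$ we find $\kappa\approx270$~nK and $\hbar\omega_b\approx9$~nK. The expansion parameter $\hbar\omega_b/\kappa$ is about $0.03$, so many-body corrections are small in that trap.

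Lattice tubes reach a different regime. Take $\omega_\perp=2\pi\times40$~kHz, a ramp as steep as gravity, $F\approx102$~nK$/\mu$m, and $V_0-\mu=50$~nK. Then $\kappa\approx29$~nK, $\hbar/\tau\approx6$~nK, and $P_0\approx4\times10^{-3}$. Equation~\eqref{eq:J0} gives about three atoms per second per tube, some $20\%$ above mean field. A Feshbach resonance increases this excess in proportion to $g$. A direct test is to plot $J$ against $1/g$ at fixed $\mu$ and low temperature. The result should be a straight line through the whole crossover, with the free-fermion current as its intercept.

Because we took $L\to\infty$, the sound round trip along the flank, of order $\sqrt{mL/F}$, must be long compared with $\tau$ and with the delay $t$ in $g^{(1)}$.

\section{Considerations on the Edge Method}
\label{sec:considerations}

Here we compare the solution with results obtained by other methods, and then derive the curvature factor used in Eq.~\eqref{eq:Gamma}.

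\subsection{Limiting Cases}
\label{sec:limits}

In the units of Sec.~\ref{sec:method}, the substitution $\psi=Q/\sqrt c$ turns the GPE on the ramp into the Painlev\'e II equation $Q''=xQ+2Q^3$~\cite{dalfovo}. Hastings and McLeod~\cite{hastings} proved that the positive solution with $Q\sim\sqrt{-x/2}$ at $-\infty$ and $Q\to0$ at $+\infty$ has the tail $Q\sim\Ai(x)$, with coefficient one. Mean-field theory therefore gives $n=\kappa\,\delta(E)$ and $J=\hbar FP_0/2\pi mg$. This is the coherent part of Eq.~\eqref{eq:n0}, which we derived without the GPE.

As $g\to\infty$ we have $\gamma_j\to(-1)^j$, and Eq.~\eqref{eq:n} becomes the Fermi-Dirac distribution, as required by the Bose-Fermi mapping. Equation~\eqref{eq:J} becomes $J=k_BTP_0/(2\hbar\sin\pi s)$, the one-channel Murphy-Good law~\cite{murphy}. As $g\to0$ we have $\gamma_j\to1$, which gives the Bose-Einstein distribution for $E>0$.

\subsection{Phonons and Curved Flanks}
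\label{sec:curved}

This subsection uses the harmonic-fluid theory of trapped gases~\cite{petrov,brun}, a low-energy effective description. In that theory, removing an atom at the edge acts as $e^{i\phi(0)}$, where $\phi$ is the phase. With local density $\rho(x)$ and $\chi=\partial\rho/\partial\mu$, the phonon modes solve
\begin{equation}
-\partial_x(\rho\,\partial_x\phi_j)=m\omega_j^2\chi\phi_j,\qquad\int dx\,\chi\phi_j^2=1.
\label{eq:modes}
\end{equation}
A Gaussian average over the modes gives
\begin{align}
\int e^{\tau E/\hbar}dA_<&=Z\exp\Big[-\int_0^\infty\frac{d\omega}{\omega}W(\omega)\Lambda(\omega)\Big],\\
W(\omega)&=\frac1{2\hbar}\sum_j\phi_j(0)^2\delta(\omega-\omega_j),\nonumber\\
\Lambda(\omega)&=\frac{\cosh(\beta\hbar\omega/2)-\cosh(\beta\hbar\omega/2-\omega\tau)}{\sinh(\beta\hbar\omega/2)}.\nonumber
\end{align}
A smooth high-frequency cutoff is understood, and the effective theory cannot determine $Z$.

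The exact solution has this form. The integral representation of the digamma function, applied to Eq.~\eqref{eq:J}, gives
\begin{equation}
\partial_\tau\ln\mathcal M=-\int_0^\infty\frac{d\omega}{\omega}\big(1-e^{-\hbar\omega/\kappa}\big)\,\partial_\tau\Lambda.
\end{equation}
The ramp thus has $W=1-e^{-\hbar\omega/\kappa}$ at every temperature. This can be checked against Eq.~\eqref{eq:modes}. At weak coupling the modes of the ramp are the Bessel functions $J_0(2\omega\sqrt{m|x|/F})$, which give $W=\hbar\omega/\kappa$. At $g=\infty$ they are cosines of $\omega$ times the sound travel time, which give $W=1$. Both limits agree with the exact expression.

The constant $Z$ is set near the turning point, so in the semiclassical limit it is the same for a curved flank and a ramp of equal slope. Dividing the two currents gives
\begin{equation}
\ln\mathcal C=-\int_0^\infty\frac{d\omega}{\omega}\big[W(\omega)-1+e^{-\hbar\omega/\kappa}\big]\Lambda(\omega).
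\end{equation}
For any smooth trap and any coupling, only the linear problem~\eqref{eq:modes} is left to solve.

It can be solved explicitly in the regime of fastest opaque escape, $\hbar\omega_b\ll V_0-\mu\ll V_0$, at weak coupling. The barrier is then parabolic and $\tau=2\pi/\omega_b$. Let $X$ be the distance from the top in units of the barrier half-width, so that $\rho\propto X^2-1$. The modes are the Legendre functions $P_{-1/2+i\nu}(X)$, with $\omega^2=\omega_b^2(\nu^2+1/4)/2$. They equal one at the edge and are complete with the Mehler-Fock weight $\nu\tanh(\pi\nu)\,d\nu$. Hence $W=(\hbar\omega/\kappa)\tanh\pi\nu$, and
\begin{equation}
\ln\mathcal C=\frac\hbar\kappa\int_0^\infty d\omega\,[1-\tanh\pi\nu(\omega)]\,\Lambda(\omega),
\end{equation}
where we set $\nu=0$ for $\omega<\omega_b/\sqrt8$. This is positive and of the same order as $\mathcal M-1$, so both factors must be kept in a many-body correction for a Gaussian barrier.

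\section{Conclusions}
\label{sec:conclusions}

We have found the exact energy distribution that a repulsive one-dimensional Bose gas supplies to a barrier with a long linear flank. It follows from an exchange relation, locality, and detailed balance, and depends on the interaction only through $\kappa=\hbar^2F/mg$. For opaque barriers it gives the escape current and the coherence of the emitted atoms in closed form, from the Gross-Pitaevskii to the Tonks-Girardeau regime. The mean-field current is a strict lower bound for the ramp, and at zero temperature the missing part is the free-fermion current.

For the symmetric and tilt traps, harmonic-fluid theory extends the solution to scaling laws with explicit prefactors. These identify $\hbar\omega_b/\kappa$ as the parameter that decides whether mean-field theory is adequate.

Our proof gives no rate of convergence in $L$ and does not cover curved flanks. The regime within $\hbar\omega_b$ of the barrier top, where the golden rule fails, also remains open. Since the edge field obeys a linear equation, the same method may give the two-atom correlations and counting statistics of the escaping beam.

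\end{document}
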